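\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\aA}{\mathcal A}
\newcommand{\aE}{\mathcal E}
\newcommand{\aH}{\mathcal H}
\newcommand{\CP}{\mathbb CP}
\newcommand{\co}{\colon\thinspace}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\String}{\mathit{String}}
\newcommand{\mm}{/\!/}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Connective K-theory and $\tmf$ as Thom spectra]
{Connective K-theory and topological modular forms as Thom spectra at the prime two}
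\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the $2$-local spectrum $ko$ or $\tmf$ is the Thom spectrum of a spherical fibration, then it is the Thom spectrum of a vector bundle. Together with Mahowald's theorem on vector bundles, this implies that $ko$ is not a Thom spectrum at the prime $2$, the one prime left open by Rudyak. We also prove, without using Mahowald's theorem, that none of $ko$, $ku$ and $\tmf$ is the Thom spectrum of any $2$-local spherical fibration over an H-space. The main tool for this is a finiteness theorem for the action of the Adams operations on the K-theory of an H-space.
\end{abstract}

\maketitle

\section{Introduction}
A stable spherical fibration, classified by a map $f\co X\to BF$, has a Thom spectrum $T(f)$, and it is an old problem to decide which of the familiar connective spectra arise in this way. Mahowald \cite{Mah79} discovered that the Eilenberg--Mac Lane spectra $H\F_2$ and $H\Z_{(2)}$ do. The next candidates are the connective K-theory spectra $ko$ and $ku$, followed by the spectrum $\tmf$ of topological modular forms. The expectation, which for K-theory goes back to Mahowald, is that none of these is a Thom spectrum. Rudyak \cite{Rud} confirmed this for $ko$ and $ku$ at every odd prime.

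At the prime $2$ the known results all restrict the fibration. Mahowald \cite{Mah87} excluded vector bundles for $ko$ and $ku$, and H-maps for $ko$. Angeltveit, Hill and Lawson \cite{AHL} treated iterated loop maps by means of topological Hochschild homology, and their method has recently been extended to truncated Brown--Peterson spectra \cite{AKC}. Chatham \cite{Cha} proved that $\tmf$ is not the Thom spectrum of an H-map defined on a loop space. In this paper we allow the fibration to be arbitrary. We write $BF_{(p)}$ for the classifying space of $p$-local stable spherical fibrations, and we localize all spectra at the prime under discussion.

Our first result says that for $ko$ and $\tmf$ nothing is gained by passing from vector bundles to spherical fibrations.

\begin{maintheorem}\label{bundletheorem}
Let $E$ be $ko$ or $\tmf$, and let $f\co X\to BF_{(2)}$ be a map with $T(f)\simeq E$. Then there is a map $X'\to X$ inducing an isomorphism on $\Z_{(2)}$-homology, and a stable spin vector bundle over $X'$ whose $2$-local Thom spectrum is equivalent to $E$.
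\end{maintheorem}

The theorem of Mahowald mentioned above states that $ko$ is not the $2$-local Thom spectrum of any vector bundle. Theorem \ref{bundletheorem} therefore gives the $2$-primary counterpart of Rudyak's theorem for real K-theory.

\begin{corollary}\label{kocorollary}
There is no map $f\co X\to BF_{(2)}$ with $T(f)\simeq ko$.
\end{corollary}

This corollary is the only statement in the paper that depends on \cite{Mah87}. We quote Mahowald's theorem in the form recorded in \cite[p.~1]{AHL}, and we have not checked or reconstructed its proof. A reader who does so should compare it with Remark \ref{skeletonremark}, which shows that there is no obstruction in dimensions below $12$.

For $\tmf$, the proof of Theorem \ref{bundletheorem} ties the problem to the string orientation.

\begin{corollary}\label{stringcorollary}
If $\tmf$ is a Thom spectrum at the prime $2$, then the $2$-local string orientation $M\String\to\tmf$ has a section.
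\end{corollary}

\subsection*{Thom spectra over H-spaces}
By an H-space we mean a connected CW complex with a multiplication that has a two-sided unit up to homotopy. No associativity or commutativity is required. Our second result settles the multiplicative form of the problem for all three spectra.

\begin{maintheorem}\label{Htheorem}
Let $X$ be an H-space and let $f\co X\to BF_{(2)}$ be any map. Then $T(f)$ is not equivalent to $ko$, to $ku$, or to $\tmf$.
\end{maintheorem}

In contrast to the theorems of Mahowald and Chatham on H-maps, we assume no relation between $f$ and the multiplication, and $X$ need not be a loop space. For $ku$ and $\tmf$ we do not know how to remove the hypothesis that $X$ be an H-space, so the general problem remains open for these two spectra.

The spectra $ko$ and $\tmf$ become complex orientable after smashing with a finite complex with even cells; in the terminology of \cite{Car} they are of Wood type. These two cases of Theorem \ref{Htheorem} follow from a general obstruction to such behavior, valid at every prime.

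\begin{maintheorem}\label{Woodtheorem}
Let $X$ be an H-space whose rational cohomology is a polynomial algebra on finitely many generators of even degrees at least $4$. Let $f\co X\to BF_{(p)}$ be a map such that $T(f)$ has a Thom class in $p$-local complex K-theory. If $Z$ is a finite spectrum with cells in non-negative even dimensions, then every map
\[
\Sigma^{-2}\Sigma^{\infty}\CP^{\infty}\to T(f)\wedge Z
\]
is zero on $H_0(-;\F_p)$.
\end{maintheorem}

The finiteness hypothesis cannot be dropped, since $ko$ splits off the $2$-local spectrum $M\Spin$ \cite{ABP}.

\subsection*{The strategy of the proofs}
Suppose that $T(f)\simeq ko$. Then $f$ is $KO$-oriented, and there is a vector bundle with the same cannibalistic class. This is the device behind the splitting of the classifying space for $KO$-oriented fibrations in \cite[Chapter V]{May}. The bundle need not have the same Stiefel--Whitney classes as $f$, and the problem is to show that its Thom class still generates the cohomology of its Thom spectrum over the Steenrod algebra. For this we use the filtration of the Steenrod algebra introduced by Brown and Gitler \cite{BG}, whose relation to Thom classes goes back to Brown and Peterson \cite{BP}. We show that multiplication by any class of positive degree in $X$ raises this filtration. A change of fibration is then invisible on the associated graded module. The remaining generators are Wu classes, and these are controlled by K-theory.

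For Theorem \ref{Woodtheorem} we compare the Adams operation $\psi^p$ with the $p$th power map of the H-space, an idea that we take from Hubbuck \cite{Hub} and Wilkerson \cite{Wil}. On a rational generator of degree $2w$ the first is multiplication by $p^w$ and the second by $p$. Modulo $p$ the first is the Frobenius, while the second essentially factors through the Frobenius. When $w\geq2$ this forces the Frobenius to be nilpotent. We deduce that the Adams operations prime to $p$ act on the mod $p$ reduction of the torsion-free K-theory of $T(f)$ through a finite group. No such statement holds for $\CP^\infty$.

\subsection*{Organization of the paper}
In Section \ref{prelimsection} we fix notation and state two structure theorems, one on the cohomology of Thom spectra and one on the K-theory of H-spaces. We deduce the main results from them in Section \ref{proofsection}. The two structure theorems are proved in Sections \ref{BGsection} and \ref{Ksection}, which are independent of each other.

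\section{Thom spectra and K-theory}\label{prelimsection}

\subsection{Thom classes}\label{Thomsection}
All base spaces are connected CW complexes. The base point of $X$ gives a map $S\to T(f)$ that generates $\pi_0T(f)$. A \emph{Thom class} with values in a ring spectrum is a map out of $T(f)$ whose restriction to $S$ is the unit. It gives Thom isomorphisms in homology and cohomology, see \cite[IX]{LMS}. We write $U_f$ for the Thom class in mod $p$ cohomology.

Let $p=2$ and suppose that $T(f)$ is equivalent to $ko$, $ku$ or $\tmf$. We may assume that the equivalence respects the units. The zeroth Postnikov section is then a Thom class in $\Z_{(2)}$-cohomology, so $X$ has the $2$-local homology of $T(f)$. There is also a Thom class in complex K-theory. For $ko$ and $\tmf$ it lifts to $KO$-theory, by means of the ring map $\tmf\to ko$ of \cite{LN}.

Let $\aA$ be the mod $2$ Steenrod algebra, $\chi$ its conjugation, and $\zeta_i$ the conjugates of the Milnor generators of $\aA_*$. The mod $2$ cohomology of $ko$ is $\aA\mm\aA(1)$, and that of $\tmf$ is $\aA\mm\aA(2)$, see \cite{Mat}. The dual of $\aA\mm\aA(n)$ is
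\begin{equation}\label{dual}
\F_2[\zeta_1^{2^{n+1}},\zeta_2^{2^n},\dots,\zeta_{n+1}^2,\zeta_{n+2},\zeta_{n+3},\dots]\subset\aA_*.
\end{equation}
The Milnor primitives act on it by derivations, with $Q_i\zeta_{l+i+1}=\zeta_l^{2^{i+1}}$. For $ko$ and $\tmf$ the $Q_0$-homology is $\F_2[\zeta_1^4]$ and $\F_2[\zeta_1^8,\zeta_2^4]$, respectively. Since these are concentrated in even degrees, the Bockstein spectral sequence collapses. Thus every mod $2$ homology class annihilated by $Q_0$ is the reduction of a class with $\Z_{(2)}$ coefficients.

Define the Wu classes $v_k(f)\in H^k(X;\F_2)$ by
\[
\chi(\Sq^k)U_f=v_k(f)\,U_f.
\]
If $f$ is orientable, then $v_k(f)=0$ for odd $k$, because $\chi(\Sq^{2j+1})=\chi(\Sq^{2j})\Sq^1$. Suppose that $U$ is a Thom class in real or complex K-theory. Its Chern character is the product of the rational Thom class with a class
\[
W(U)=1+W_1+W_2+\cdots,\qquad W_j\in H^{2j}(X;\Q).
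\]
Adams' integrality theorem \cite{Ada} says that $2^jW_j$ is the image of a class in $H^{2j}(X;\Z_{(2)})$ whose mod $2$ reduction is $v_{2j}(f)$. In particular,
\begin{equation}\label{Adams}
\langle v_{2j}(f),b\rangle\equiv\langle 2^jW_j,b\rangle \pmod 2\qquad\text{for }b\in H_{2j}(X;\Z_{(2)}).
\end{equation}

\subsection{The K-theory lattice}\label{latticesection}
Let $p$ be any prime and let $K$ denote $p$-local complex K-theory. For a spectrum $Y$ we write
\[
\Lambda(Y)\subset\bigoplus_iH_{2i}(Y;\Q)
\]
for the image of $K_0(Y)$ under the Chern character. This is $K_0(Y)$ modulo torsion, so $\Lambda$ preserves filtered colimits. If $Y$ is finite, then $\Lambda(Y)$ is dual to $K^0(Y)$ modulo torsion. For a space we apply these definitions to the unreduced suspension spectrum.

Since $K_*$ has graded global dimension one, every $K$-module is the sum of a module with even homotopy and a module with odd homotopy. Applying the K\"unneth theorem to the summands, we see that $K_0(Y\wedge Y')$ is the direct sum of $K_0Y\otimes K_0Y'$, $K_1Y\otimes K_{-1}Y'$ and a torsion group. Hence
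\begin{equation}\label{Kunneth}
\Lambda(Y\wedge Y')=\Lambda(Y)\otimes\Lambda(Y')
\end{equation}
if the rational homology of one of the factors is concentrated in even degrees.

Let $\psi_r$ be multiplication by $r^i$ on $H_{2i}(Y;\Q)$. This is the transpose of the Adams operation $\psi^r$. By duality for finite complexes, it is an automorphism of $\Lambda(Y)$ if $r$ is prime to $p$. If $Y$ is a space, it is an endomorphism of $\Lambda(Y)$ for every $r\geq1$.

For a connected space $X$ we put
\[
R(X)=\Hom(\Lambda(X),\F_p)=\lim_Y\ \bigl(K^0(Y)/\text{torsion}\bigr)\otimes\F_p,
\]
where $Y$ runs through the finite connected subcomplexes. This is an inverse limit of finite commutative local $\F_p$-algebras with residue field $\F_p$, and it receives a ring map from $K^0(X)$. The operation $\psi^p$ induces the Frobenius $z\mapsto z^p$ of $R(X)$. If the rational homology of $X$ is even, then \eqref{Kunneth} shows that $\Lambda(X)$ is a coalgebra, that $R(X)$ is the algebra dual to $\Lambda(X)/p$, and that $R(X^k)$ is the $k$-fold completed tensor power of $R(X)$.

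\subsection{Two structure theorems}
The first theorem controls the effect of changing the fibration.

\begin{theorem}\label{generatortheorem}
Let $f\co X\to BF_{(2)}$ be a map such that $H^*(T(f);\F_2)\cong\aA\mm\aA(n)$ for some $n\geq0$, and let $g\co X\to BF_{(2)}$ be any map. Then $H^*(T(g);\F_2)$ is generated as an $\aA$-module by the classes $v_k(f)\,U_g$ for $k\geq0$.
\end{theorem}

The second theorem does not involve a fibration.

\begin{theorem}\label{finitetheorem}
Let $X$ be an H-space whose rational cohomology is a polynomial algebra on finitely many generators of even degrees at least $4$. Suppose that these degrees take $m$ distinct values.
\begin{enumerate}
\item[(i)] Every element $z$ of the maximal ideal of $R(X)$ satisfies $z^{p^m}=0$.
\item[(ii)] There is an integer $r>1$ with $r\equiv1\pmod p$ such that $\psi^r$ is the identity on $R(X)$.
\end{enumerate}
\end{theorem}

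\section{Proofs of the main results}\label{proofsection}

\subsection{Passing to a vector bundle}
In this subsection $p=2$. We begin by recalling the classical construction of a bundle with a prescribed cannibalistic class.

\begin{lemma}\label{rholemma}
Let $f\co X\to BF_{(2)}$ have a Thom class $U$ in $2$-local $KO$-theory, and suppose that $H^1(X;\F_2)=H^2(X;\F_2)=0$. Then there is a $\Z_{(2)}$-homology isomorphism $X'\to X$ and a stable spin bundle over $X'$ whose Atiyah--Bott--Shapiro Thom class $U'$ satisfies $W(U')=W(U)$.
\end{lemma}

\begin{proof}
Define $\rho(U)$ by $\psi^3U=\rho(U)\,U$. Then
\[
\sum_j3^jW_j=\ch(\rho(U))\cdot\sum_jW_j,
\]
so $\rho(U)$ determines $W(U)$ by induction on the degree.

Let $B$ be the $3$-connected cover of the component of $1$ in $\Omega^\infty KO_{(2)}$. Applying $\rho$ to the Thom class of the universal spin bundle gives a map $B\Spin_{(2)}\to B$. We claim that it is an equivalence. For a bundle $\xi$ over $S^{4k}$, the formula for the $\hat A$-class gives $W=1\pm(B_{2k}/4k)\ch_{2k}(\xi\otimes\mathbb C)$, where $B_{2k}$ is the Bernoulli number. So our map is multiplication by
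\[
\pm(3^{2k}-1)B_{2k}/4k
\]
on $\pi_{4k}$. This is a $2$-local unit: $B_{2k}$ has valuation $-1$, and $3^{2k}-1$ has the same valuation as $8k$. The remaining homotopy groups are $\pi_{8k+1}$ and $\pi_{8k+2}$ for $k\geq1$. They are generated from $\pi_{8k}$ by composition with $\eta$, and the claim follows.

By the hypothesis on $X$, the class $\rho(U)$ lifts to $B$. It therefore defines a map $X\to B\Spin_{(2)}$, and we let $X'$ be the homotopy pullback along $B\Spin\to B\Spin_{(2)}$. The fiber of the latter map is simply connected with odd torsion homotopy groups. Hence $X'\to X$ is a $\Z_{(2)}$-homology isomorphism, and by construction $\rho(U')$ is the pullback of $\rho(U)$.
\end{proof}

\medskip
\noindent\textit{Proof of Theorem \ref{bundletheorem} and Corollary \ref{stringcorollary}.}
By Section \ref{Thomsection}, Lemma \ref{rholemma} applies to $f$. Replacing $X$ by $X'$ does not change $T(f)$. We may therefore assume that there is a spin bundle over $X$, with underlying fibration $g$, such that $f$ and $g$ have K-theory Thom classes with the same class $W$.

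We claim that $U_g$ generates $H^*(T(g);\F_2)$ over $\aA$. If not, there is a nonzero class in $H_k(T(g);\F_2)$, with $k>0$, that vanishes on the image of every Steenrod operation of positive degree. Let $b\in H_k(X;\F_2)$ correspond to it under the Thom isomorphism. Since $v_k(g)U_g=\chi(\Sq^k)U_g$, we have $\langle v_k(g),b\rangle=0$. On the other hand, Theorem \ref{generatortheorem} shows that $H^k(T(g);\F_2)$ is spanned by $v_k(f)U_g$ and the images of operations of positive degree. Hence $\langle v_k(f),b\rangle=1$, and in particular $k$ is even.

Both fibrations are orientable, so their Thom isomorphisms commute with $Q_0$. Thus $Q_0b=0$, and by Section \ref{Thomsection} the class $b$ lifts to $H_k(X;\Z_{(2)})$. Applying \eqref{Adams} to $f$ and to $g$, we get $\langle v_k(f),b\rangle=\langle v_k(g),b\rangle$. This contradiction proves the claim.

If $E=ko$, consider the composite $T(g)\to M\Spin\to ko$. If $E=\tmf$, then $H^4(X;\Z_{(2)})=0$, so the bundle has a $2$-local string structure. In this case we consider the composite
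\[
T(g)\to M\String\to\tmf
\]
with the orientation of \cite{AHR}. In either case the generator of $H^*(E;\F_2)$ pulls back to $U_g$, so the composite is surjective on mod $2$ cohomology. By the Thom isomorphisms for $f$ and $g$, the spectra $T(g)$ and $E$ have isomorphic $\Z_{(2)}$-homology, of finite type. The composite is therefore an isomorphism on mod $2$ cohomology, and hence an equivalence. For $\tmf$ its inverse provides the section of the string orientation.\qed

\begin{remark}\label{skeletonremark}
The $11$-skeleton of $ko$ is the Thom spectrum of a vector bundle. Indeed, let $Y$ be a $7$-skeleton of $B\Spin$, which $2$-locally has cells in dimensions $0$, $4$, $6$ and $7$. Whitney sum defines a map to $B\Spin$ from the second stage of the James construction on $Y$. Restrict it to the image of $S^4\times Y$. This subcomplex has one cell in each of the dimensions $0,4,6,7,8,10,11$, and the Whitney formula shows that the Stiefel--Whitney class is nonzero in each of these degrees. The orientation of its Thom spectrum in $ko$ is therefore an isomorphism on mod $2$ cohomology through degree $11$.
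\end{remark}

\subsection{Thom spectra over H-spaces}
We now let $p$ be arbitrary and transfer Theorem \ref{finitetheorem} to the Thom spectrum.

\begin{proposition}\label{twistedprop}
Let $X$ and $f$ be as in Theorem \ref{Woodtheorem}. There is an integer $s>1$ with $s\equiv1\pmod p$ such that $\psi_s$ is the identity on $\Lambda(T(f))/p$.
\end{proposition}

\begin{proof}
Let $U$ be a Thom class in K-theory, let $m$ and $r$ be as in Theorem \ref{finitetheorem}, and write $\psi^rU=\rho U$. The image $\bar\rho$ of $\rho$ in $R(X)$ is congruent to $1$ modulo the maximal ideal. The Thom isomorphism identifies $\Lambda(T(f))$ with $\Lambda(X)$, and hence identifies the dual of $\Lambda(T(f))/p$ with $R(X)$. Under this identification the transpose of $\psi_r$ is the operator $z\mapsto\bar\rho\cdot\psi^r(z)$. By Theorem \ref{finitetheorem}(ii) this is multiplication by $\bar\rho$. By part (i) we have $\bar\rho^{\,p^m}=1$, so we may take $s=r^{p^m}$.
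\end{proof}

\medskip
\noindent\textit{Proof of Theorem \ref{Woodtheorem}.}
Let $s$ be as in Proposition \ref{twistedprop}. The group $\Lambda(Z)/p$ is finite, so after replacing $s$ by a power we may assume that $\psi_s$ is the identity on it as well. By \eqref{Kunneth}, $\psi_s$ is then the identity on $\Lambda(T(f)\wedge Z)/p$.

Suppose that $\phi\co\Sigma^{-2}\Sigma^\infty\CP^\infty\to T(f)\wedge Z$ is nonzero on $H_0(-;\F_p)$. Since $Z$ has even cells, every class in $H^0(Z;\Z_{(p)})$ is the leading term of a class in $K^0(Z)$. Multiplying a suitable such class by the Thom class, we find $c\in K^0(T(f)\wedge Z)$ such that $\phi^*c$ restricts to a unit on the bottom cell. By Bott periodicity, $\phi^*c$ corresponds to a power series $h(t)\in t\Z_{(p)}[[t]]$ whose linear coefficient is a unit. Here $1+t$ is the canonical line bundle, and $\psi^s$ sends $h(t)$ to $s^{-1}h((1+t)^s-1)$.

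The classes $\psi^sc$ and $c$ agree modulo $p$ on $\Lambda(T(f)\wedge Z)$. Their pullbacks therefore agree modulo $p$ on $\Lambda(\Sigma^{-2}\Sigma^\infty\CP^\infty)$, that is,
\[
h((1+t)^s-1)\equiv h(t)\pmod p.
\]
As $h$ is invertible under composition, it follows that $(1+t)^s\equiv1+t\pmod p$. This is impossible for $s>1$.\qed

\medskip
\noindent\textit{Proof of Theorem \ref{Htheorem} for $ko$ and $\tmf$.}
By Hopf's theorem the rational cohomology of $X$ is a free graded commutative algebra. If $T(f)$ is $ko$ or $\tmf$, it has the Poincar\'e series of $\pi_*T(f)\otimes\Q$. It is therefore polynomial on one generator of degree $4$ in the first case, and on generators of degrees $8$ and $12$ in the second. By Section \ref{Thomsection} there is a Thom class in K-theory, so Theorem \ref{Woodtheorem} applies.

Wood's theorem gives $ko\wedge C\eta\simeq ku$. By \cite{Mat} there is a finite $2$-local spectrum $DA(1)$, with cells in non-negative even dimensions, such that $\tmf\wedge DA(1)\simeq\tmf_1(3)$. Both $ku$ and $\tmf_1(3)$ are connective complex orientable ring spectra with $\pi_0=\Z_{(2)}$. A complex orientation is a map from $\Sigma^{-2}\Sigma^\infty\CP^\infty$ that restricts to the unit on the bottom cell, and so is nonzero on $H_0(-;\F_2)$. This contradicts Theorem \ref{Woodtheorem}.\qed

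\subsection{Complex K-theory}
Theorem \ref{Woodtheorem} does not apply to $ku$, whose base space would have a generator in degree $2$. Instead we argue with the cells of dimension at most $7$, in the spirit of \cite{AHL}.

\medskip
\noindent\textit{Proof of Theorem \ref{Htheorem} for $ku$.}
Suppose that $T(f)\simeq ku$, and recall that
\[
H_*(ku;\F_2)=\F_2[\zeta_1^2,\zeta_2^2,\zeta_3,\zeta_4,\dots].
\]
The localization $X_{(2)}$ is then a simply connected H-space. It has a $2$-local cell structure whose $7$-skeleton $Y$ has cells in dimensions $0,2,4,6,6,7$, and $H_6(Y)\cong\Z_{(2)}\oplus\Z/2$. Let $x$ and $y$ generate $H^2(X;\Z_{(2)})$ and $H^4(X;\Z_{(2)})$, and write $x^2=cy$. The coefficient of $x\otimes x$ in the coproduct of $x^2$ is $2$, so $c$ divides $2$. We shall prove that $4$ divides $c$.

The operations $\Sq^4$ and $\Sq^7$ are nonzero on $U_f$, since they pair nontrivially with $\zeta_1^4$ and $\zeta_3$. Hence $\Sq^4U_f=yU_f$. As $X$ has no mod $2$ cohomology in degrees $1$, $3$ and $5$, the Cartan formula gives
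\[
\Sq^7U_f=\Sq^3\Sq^4U_f=(\Sq^3y)\,U_f.
\]
Thus $\Sq^1\Sq^2y\neq0$. Choose the $6$-cells so that the $7$-cell has degree $2$ on the first and degree $0$ on the second. In $Y/S^2$ the first $6$-cell is then attached by $\eta$. Stably, the attaching map of the $7$-cell lifts to $S^4\cup_\eta e^6$, so there is a stable map
\[
S^4\cup_\eta e^6\cup_2e^7\to Y/S^2
\]
of degree one on the bottom cell.

The composite of $x\co Y\to\CP^\infty_{(2)}$ with the projection to $\mathbb HP^\infty_{(2)}$ pulls a generator of $H^4$ back to $x^2$. It compresses into $S^4_{(2)}$ because $Y$ has dimension $7$, and the resulting map factors through $Y/S^2$. Consequently the stable self-map of $S^4$ of degree $c$ extends over $S^4\cup_\eta e^6\cup_2e^7$. This means that $c$ is even and that the Toda bracket $\langle c,\eta,2\rangle$ contains zero. The bracket has no indeterminacy, and $\langle2,\eta,2\rangle=\eta^2$ by \cite{Tod}, so it equals $(c/2)\eta^2$. Therefore $4$ divides $c$, a contradiction.\qed

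\section{The Brown--Gitler filtration of a Thom spectrum}\label{BGsection}
In this section we prove Theorem \ref{generatortheorem}. Cohomology has coefficients in $\F_2$. We write $H=H^*(X)$ and $U=U_f$, and we let $H^+$ be the ideal of classes of positive degree. By hypothesis $HU=\aA U\cong\aA\mm\aA(n)$. Consider the decreasing sequence of left ideals
\[
L_k=\sum_{j\geq k}\aA\,\chi(\Sq^j),\qquad k\geq0.
\]
We first recall a standard criterion for membership in $L_k$.

\begin{lemma}\label{excesslemma}
Let $a\in\aA$ have degree $N>0$. If $\chi(a)$ annihilates every class of degree at most $2k-N-2$ in the cohomology of every space, then $a\in L_k$.
\end{lemma}

\begin{proof}
Write $\chi(a)$ as a sum of admissible monomials $\Sq^{i_1}\cdots\Sq^{i_l}$. Such a monomial has excess $2i_1-N\geq1$. For $e\geq1$, the monomials of excess at most $e$ take linearly independent values on the fundamental class of $K(\Z/2,e)$, and the others annihilate it. The hypothesis thus implies that every monomial that occurs has $2i_1-N>2k-N-2$, that is, $i_1\geq k$. Now apply $\chi$.
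\end{proof}

Let $V\co\aA\to\aA$ be the dual of the squaring map of $\aA_*$. It commutes with $\chi$, and $a(x^2)=(V(a)x)^2$ for every cohomology class $x$. The next lemma is the only place where we use the precise form of the module $HU$.

\begin{lemma}\label{squarelemma}
For every homogeneous $h\in H^+$ there is an $a\in\aA$ with $aU=h^2U$ and $V(a)=0$.
\end{lemma}

\begin{proof}
Regard $h^2U$ as a linear functional on the algebra \eqref{dual}. For $0\leq i\leq n$ we have $Q_iU=0$ and $Q_i(h^2)=0$. So $Q_i(h^2U)=0$, and the functional vanishes on the image of each such $Q_i$.

Let $\omega\neq1$ be a monomial in \eqref{dual} with all exponents even, and let $\zeta_l$ occur in it. If $l\leq n+1$, then $\omega$ is divisible by
\[
\zeta_l^{2^{n+2-l}}=Q_{n+1-l}\,\zeta_{n+2}.
\]
If $l\geq n+2$, then $\omega$ is divisible by $\zeta_l^2=Q_0\zeta_{l+1}$. In both cases the cofactor lies in \eqref{dual} and has even exponents, so it is annihilated by every derivation. Hence $\omega$ is in the image of some $Q_i$ with $i\leq n$, and $h^2U$ vanishes on it.

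It follows that $h^2U$ vanishes on the intersection of \eqref{dual} with the subspace of squares in $\aA_*$. It therefore extends to a functional on $\aA_*$ that vanishes on all squares. This is the required element $a$.
\end{proof}

\begin{proposition}\label{filtrationprop}
We have $H^+\cdot L_kU\subset L_{k+1}U$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Let $h\in H^d$ with $d>0$. We first show that $h\cdot\chi(\Sq^j)U$ lies in $L_{j+1}U$. The total operation $\chi(\Sq)$ is multiplicative and inverse to $\Sq$, so
\[
h\cdot\chi(\Sq^j)U=\sum_{i=0}^{\min(d,j)}\chi(\Sq^{j-i})\bigl((\Sq^ih)\,U\bigr).
\]
Choose $a_i\in\aA$ of degree $d+i$ with $a_iU=(\Sq^ih)U$. Since $\Sq^dh=h^2$, Lemma \ref{squarelemma} allows us to assume that $V(a_d)=0$.

It suffices to prove that $\chi(\Sq^{j-i})a_i\in L_{j+1}$ for each $i$. This element has degree $d+j$. By Lemma \ref{excesslemma} we must show that its conjugate $\chi(a_i)\Sq^{j-i}$ annihilates every class $x$ of degree at most $j-d$. If $i<d$, or if the degree of $x$ is less than $j-d$, then $\Sq^{j-i}x=0$ by instability. In the remaining case $i=d$ and $\Sq^{j-d}x=x^2$, and
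\[
\chi(a_d)(x^2)=\bigl(\chi(V(a_d))x\bigr)^2=0.
\]

Now let $a\in\aA$ have coproduct $\sum a'\otimes a''$. For $u\in HU$ the Cartan formula gives
\[
h\cdot a(u)=\sum a'\bigl(\chi(a'')(h)\cdot u\bigr).
\]
Each $\chi(a'')(h)$ has positive degree. Taking $u=\chi(\Sq^j)U$ with $j\geq k$, we conclude from the first part that $h\cdot a(u)\in L_{k+1}U$.
\end{proof}

\medskip
\noindent\textit{Proof of Theorem \ref{generatortheorem}.}
Define $J_k\subset H$ by $J_kU_f=L_kU_f$. Then $J_0=H$, and $J_k$ vanishes in degrees below $k$. Proposition \ref{filtrationprop} says that $H^+J_k\subset J_{k+1}$.

The Thom isomorphisms for $f$ and $g$ give two actions of $\aA$ on $H$. In terms of the total Stiefel--Whitney classes, their total squares are
\[
\Sq_f(z)=\Sq(z)\,w(f),\qquad \Sq_g(z)=\Sq(z)\,w(g)=\Sq_f(z)\,w(f)^{-1}w(g).
\]
The first action preserves each $J_k$. The class $w(f)^{-1}w(g)$ has constant term $1$, so the second action also preserves each $J_k$, and the two actions agree on $J_k/J_{k+1}$. By the definition of $L_k$, this quotient is generated under the first action by $v_k(f)$. The same is therefore true for the second action. Since the filtration is finite in each degree, the classes $v_k(f)$ generate $H$ under the second action.\qed

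\section{The K-theory of an H-space}\label{Ksection}
In this section we prove Theorem \ref{finitetheorem}. We write $\mu$ for the multiplication of $X$, and put $\aH=H^*(X;\Q)$, $\Lambda=\Lambda(X)$, $R=R(X)$ and $R_k=R(X^k)$. The Frobenius of any of these $\F_p$-algebras is denoted by $\varphi$. Let
\[
4\leq2w_1<\dots<2w_m
\]
be the degrees of the polynomial generators of $\aH$, and put $w_{m+1}=\infty$.

\subsection{Integral maps}
Let $\aE_k$ be the set of maps of graded algebras $\alpha\co\aH\to\aH^{\otimes k}$ whose transpose carries $\Lambda^{\otimes k}$ into $\Lambda$. Such a map induces a continuous ring homomorphism $\bar\alpha\co R\to R_k$. By \eqref{Kunneth}, every map of spaces $X^k\to X$ defines an element of $\aE_k$. We write $\epsilon$ for the element defined by the constant map. The Adams operation $\psi^r$, acting by $r^i$ on $\aH^{2i}$, is an element of $\aE_1$, and $\psi^p$ induces $\varphi$.

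For $\alpha,\beta\in\aE_k$ we define the convolution $\alpha*\beta\in\aE_k$ to be $(\alpha\otimes\beta)\mu^*$, followed by the multiplication of $\aH^{\otimes k}$. The same formula defines the convolution of continuous homomorphisms $R\to R_k$, and $\overline{\alpha*\beta}=\bar\alpha*\bar\beta$. Convolution has $\epsilon$ as a two-sided unit, but it need not be associative or commutative.

We say that $\alpha$ has \emph{depth at least $w$} if it vanishes on $\aH^{2i}$ for $0<i<w$. Notice that a map of depth at least $w_i+1$ has depth at least $w_{i+1}$.

\begin{lemma}\label{divisionlemma}
Let $\alpha,\beta\in\aE_k$.
\begin{enumerate}
\item[(a)] If $\alpha$ and $\beta$ have depth at least $w$, then so does $\alpha*\beta$, and $\alpha*\beta=\alpha+\beta$ on $\aH^{2w}$.
\item[(b)] There is a $\gamma\in\aE_k$ with $\alpha=\gamma*\beta$. If $\alpha$ and $\beta$ agree in degrees below $2w$, then $\gamma$ has depth at least $w$.
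\end{enumerate}
\end{lemma}

\begin{proof}
For $z$ of positive degree we have
\[
\mu^*z=z\otimes1+1\otimes z+\sum z'\otimes z'',
\]
where $z'$ and $z''$ have smaller positive degrees. This gives (a).

Since $X$ is connected, the map $(x,y)\mapsto(xy,y)$ is a homotopy equivalence of $X\times X$. So there is a map $\delta\co X\times X\to X$ such that $(x,y)\mapsto\delta(x,y)\,y$ is homotopic to the first projection. Let $\gamma$ be $(\alpha\otimes\beta)\delta^*$ followed by multiplication. Then $\gamma\in\aE_k$ and $\gamma*\beta=\alpha$. The last assertion follows by induction on the degree from
\[
\alpha(z)=\gamma(z)+\beta(z)+\sum\gamma(z')\beta(z'').\qedhere
\]
\end{proof}

\subsection{Nilpotence of the Frobenius}
Part (i) of Theorem \ref{finitetheorem} is the case $j=m$ of the following proposition, applied to the identity map of $\aH$.

\begin{proposition}\label{nilpotenceprop}
Let $0\leq j\leq m$ and $k\geq1$. If $\alpha\in\aE_k$ has depth at least $w_{m+1-j}$, then $\bar\alpha\varphi^j=\bar\epsilon$.
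\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$ we have $\alpha=\epsilon$. Assume the statement for some $j<m$ and all $k$, and put $w=w_{m-j}$.

Suppose that two elements $\alpha,\beta\in\aE_k$ agree in degrees at most $2w$. By Lemma \ref{divisionlemma}(b) we have $\alpha=\gamma*\beta$ with $\gamma$ of depth at least $w_{m+1-j}$. The Frobenius commutes with ring homomorphisms, so the induction hypothesis gives
\begin{equation}\label{agree}
\bar\alpha\varphi^j=(\bar\gamma\varphi^j)*(\bar\beta\varphi^j)=\bar\beta\varphi^j.
\end{equation}

Now let $\alpha\in\aE_k$ have depth at least $w$. Let $S(\alpha)=\bar\alpha\varphi^j(R)$, a closed subalgebra of $R_k$. Let $\mu_p\co X^p\to X$ be the iterated product for some fixed bracketing, and put
\[
\pi=\alpha^{\otimes p}\mu_p^*\in\aE_{kp}.
\]
Let $P\alpha\in\aE_k$ be $\pi$ followed by multiplication of the $p$ blocks of $k$ tensor factors. This is a $p$-fold convolution power of $\alpha$. By Lemma \ref{divisionlemma}(a) it has depth at least $w$, and it equals $p\alpha$ on $\aH^{2w}$. We claim that
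\begin{equation}\label{power}
S(P\alpha)\subset\varphi(S(\alpha)).
\end{equation}

The map $\pi$ vanishes in positive degrees below $2w$. On $\aH^{2w}$ it is the sum of the $p$ copies of $\alpha$ placed in the different blocks. So $\pi$ agrees in degrees at most $2w$ with its composite with the cyclic permutation of the blocks. By \eqref{agree}, the image of $\bar\pi\varphi^j$ consists of cyclically invariant elements. This image is also contained in the $p$-fold completed tensor power of $S(\alpha)$.

If $S_0$ is a finite commutative $\F_p$-algebra, then the cyclic invariants of $S_0^{\otimes p}$ are spanned by the tensors $e^{\otimes p}$, for $e$ in a basis, and by sums over free orbits. Multiplication takes the former to $p$th powers and the latter to zero. We apply this to the finite quotients of $S(\alpha)$. Since $\varphi(S(\alpha))$ is compact, and hence closed, we obtain \eqref{power}.

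Applying \eqref{power} successively to $\alpha,P\alpha,\dots,P^{w-1}\alpha$ gives $S(P^w\alpha)\subset\varphi^w(S(\alpha))$. The maps $P^w\alpha$ and $\alpha\psi^p$ both have depth at least $w$, and both equal $p^w\alpha$ on $\aH^{2w}$. Using \eqref{agree} and the inequality $w\geq2$, we get
\[
\varphi(S(\alpha))=S(\alpha\psi^p)=S(P^w\alpha)\subset\varphi^2(S(\alpha)).
\]
Thus the Frobenius is surjective on $\varphi(S(\alpha))=\bar\alpha\varphi^{j+1}(R)$. An element of this algebra that lies in the maximal ideal of $R_k$ is then a $p^N$th power for every $N$. It vanishes in every finite local quotient of $R_k$, and is therefore zero. This says that $\bar\alpha\varphi^{j+1}=\bar\epsilon$, which completes the induction.
\end{proof}

\subsection{Finiteness of the Adams operations}
It remains to deduce part (ii) of the theorem from part (i).

\begin{proposition}\label{finiteprop}
The set of endomorphisms $\bar\alpha$ of $R$, for $\alpha\in\aE_1$, is finite.
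\end{proposition}

\begin{proof}
Let $\aE^w\subset\aE_1$ be the set of maps of depth at least $w$. We prove by downward induction on $w\geq1$ that $\aE^w$ induces only finitely many endomorphisms of $R$. This is clear for $w>w_m$, and the case $w=1$ is the proposition.

By Lemma \ref{divisionlemma}, the restrictions to $\aH^{2w}$ of the elements of $\aE^w$ form an additive subgroup $G$ of the finite dimensional rational vector space $\operatorname{End}(\aH^{2w})$. Hence $G/p^{mw}G$ is finite. Choose $\sigma_1,\dots,\sigma_N\in\aE^w$ representing its elements.

Given $\alpha\in\aE^w$, we can find $\beta\in\aE^w$ and an index $i$ such that $\alpha$ agrees with $(\beta\psi^{p^m})*\sigma_i$ in degrees at most $2w$. By Lemma \ref{divisionlemma}(b),
\[
\alpha=\gamma*\bigl((\beta\psi^{p^m})*\sigma_i\bigr)\qquad\text{with }\gamma\in\aE^{w+1}.
\]
Part (i) of the theorem says that $\psi^{p^m}$ induces $\bar\epsilon$, so $\bar\alpha=\bar\gamma*\bar\sigma_i$. By the induction hypothesis there are only finitely many such maps.
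\end{proof}

\medskip
\noindent\textit{Proof of Theorem \ref{finitetheorem}.}
Part (i) follows from Proposition \ref{nilpotenceprop}. The operation $\psi^{p+1}$ is an automorphism of $R$, and by Proposition \ref{finiteprop} it has finite order $N$. Part (ii) therefore holds with $r=(p+1)^N$.\qed

\end{document}
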